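\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Invariant matrices with a determinantal minor process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which invariant random matrices in a classical Lie algebra have a determinantal minor process. Apart from four algebras of small rank, this happens exactly when the spectrum is a polynomial ensemble. For matrices with a density we obtain the answer for every classical algebra.
\end{abstract}

\section{Introduction}
The eigenvalues of the upper left corners of a GUE matrix form a determinantal point process, by results of Johansson and Nordenstam \cite{JN} and of Okounkov and Reshetikhin \cite{OR}. Forrester and Nagao \cite{FNa} treated the other classical unitary ensembles, and Forrester and Nordenstam \cite{FNo} the antisymmetric Gaussian matrices. The general theorem is due to Defosseux \cite[Theorem 2]{D1}, \cite[Theorem 6.3]{D2}. It states that, in every classical Lie algebra and under integrability conditions, the minor process of an invariant matrix is determinantal when the spectrum is what is now called a polynomial ensemble. For the unitary case see also Metcalfe \cite{Me} and Kuijlaars \cite{Ku}. These works give sufficient conditions, and we know of no earlier converse.

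We first remove the integrability conditions (Theorem \ref{thm:suff}). Our main result, Theorem \ref{thm:main}, is that the condition so obtained is also necessary, with no assumption on the law, for all classical algebras except $\mathfrak u(2)$, $\mathfrak u(3)$, $\mathfrak{sp}(2)$ and $\mathfrak{so}(4)$. For each of these four, necessity fails. Among matrices with a density it fails only for $\mathfrak u(2)$, where we find all the additional laws. The obstruction we use is the factorisation of Rayleigh differences, studied by Al Ahmadieh and Vinzant \cite{AV}. Relations between principal minors were used earlier by Gavrilova and Petrov \cite{GP} to show that a measure on partitions is not determinantal.

\section{Rayleigh differences and alternating forms}
Let $P$ be a multiaffine polynomial, that is, of degree at most one in each variable. Given two of its variables, write $P=P_0+w_uP_u+w_vP_v+w_uw_vP_{uv}$. The Rayleigh difference is $R_{uv}(P)=P_uP_v-P_0P_{uv}$. We say that $P$ \emph{splits} if every $R_{uv}(P)$ is a product of two multiaffine polynomials. This property survives when some variables are given constant values.

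\begin{lemma}\label{lem:split}
If all principal minors $\det K_S$ of order $|S|>k$ of a complex matrix $K$ vanish, then $P=\sum_{|S|=k}\det K_S\prod_{u\in S}w_u$ splits.
\end{lemma}
\begin{proof}
By the Desnanot--Jacobi identity, each Rayleigh difference of $\det(\operatorname{diag}(t)+K)$ is a product of two cofactors, which are multiaffine (see \cite[Theorem 3.1]{AV}). Putting $t_u=1/w_u$ and clearing denominators, we see that $Q=\sum_S\det K_S\prod_{u\in S}w_u$ splits. Now $R_{uv}(Q)$ has degree at most $2k-2$, and its component of that degree is $R_{uv}(P)$. If this component is not zero, it is the product of the leading homogeneous components of the two factors.
\end{proof}

Let $F$ be a finite set. We identify an alternating function $\omega$ on $F^n$ with the alternating form on $\C^F$ given by
\[
\omega(f_1,\dots,f_n)=\sum_{\{x_1,\dots,x_n\}\subset F}\omega(x_1,\dots,x_n)\det(f_j(x_i)).
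\]
It is \emph{decomposable} if $\omega(x)=\det(\psi_j(x_i))$ for some functions $\psi_j$. For $n=2$ this means that its rank is at most $2$. If $\omega$ is decomposable and $\omega(c)\neq0$, Cramer's rule gives
\begin{equation}\label{cramer}
\omega(x)=\omega(c)^{1-n}\det\big(\omega(c_1,\dots,c_{j-1},x_i,c_{j+1},\dots,c_n)\big)_{i,j}.
\end{equation}
The next lemma is a classical form of the Pl\"ucker relations.

\begin{lemma}\label{lem:pl}
If $\omega(\cdot,\cdot,f_3,\dots,f_n)$ has rank at most $2$ for all $f_3,\dots,f_n$, then $\omega$ is decomposable.
\end{lemma}
\begin{proof}
For $f=(f_1,\dots,f_n)$ with $\omega(f)\ne0$, let $\mathcal N(f)$ be the space of $h$ such that $\omega$ vanishes whenever one $f_j$ is replaced by $h$. It has codimension $n$. Replace $f_i$ by $f_i'$, obtaining $f'$ with $\omega(f')\neq0$. For $j\ne i$, let $\beta$ be the $2$-form obtained by fixing the $f_k$, $k\ne i,j$. For $h\in\mathcal N(f)$ the hypothesis gives
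\[
\beta(f_i,f_j)\beta(f'_i,h)=\beta(f_i,f_i')\beta(f_j,h)-\beta(f_i,h)\beta(f_j,f_i')=0 .
\]
Hence $\mathcal N(f')=\mathcal N(f)$. A generic $n$-tuple is reached from $f$ by $n$ such replacements. So $\omega(h,\cdot,\dots,\cdot)=0$ for $h\in\mathcal N(f)$, and $\omega$ comes from the $n$-dimensional space $\C^F/\mathcal N(f)$.
\end{proof}

Let $Y$ be a second finite set, with a vector $a_y\in\C^F$ and a number $\sigma_y$ for each $y\in Y$, the $\sigma_y$ being distinct. We consider the multiaffine polynomial in $z=(z_x)_{x\in F}$ and $w=(w_y)_{y\in Y}$ defined by
\begin{equation}\label{P}
P=\omega(zV_1,\dots,zV_{n-1},z),\qquad V_k=\sum_{y\in Y}w_y\,\sigma_y^{k-1}a_y,
\end{equation}
where products in $\C^F$ are pointwise. It depends on each $V_k$ only modulo the constant functions. We call $Y'\subset Y$ \emph{spanning} if, as $w$ ranges over the vectors supported on $Y'$, the tuple $(V_1,\dots,V_{n-1})$ takes all values in $(\C^F/\C1)^{n-1}$.

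\begin{proposition}\label{prop:tri}
Let $n\ge3$ and suppose that $P$ splits. Suppose that there are three elements $u,v,t\in Y$ whose complement is spanning, and that for any two of them, $y$ and $y'$, the form $\omega(za_y,za_{y'},\cdot,\dots,\cdot,z)$ is nonzero for some $z$. Then $\omega$ is decomposable.
\end{proposition}
\begin{proof}
We may substitute for the variables $w_y$, $y\ne u,v,t$, linear functions of new variables $U_1,\dots,U_{n-1}\in\C^F$ in such a way that, modulo constants,
\[
V_k=U_k+\sum_{y\in\{u,v,t\}}w_y\sigma_y^{k-1}a_y .
\]
Then $R_{uv}(P)$ is still a product of two polynomials of degree at most one in $w_t$. The degree of $P$ in $(U_3,\dots,U_{n-1})$ is at most $n-3$, and the component of that degree is
\[
Q=\beta(V_1,V_2),\qquad\text{where}\quad \beta(f,g)=\omega(zf,zg,zU_3,\dots,zU_{n-1},z).
\]
Taking leading components as in Lemma \ref{lem:split}, we find that $R_{uv}(Q)$ is also such a product.

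Fix generic values of $z,U_3,\dots,U_{n-1}$. Then $Q$ is a quadratic form in $U_1,U_2,w_u,w_v,w_t$. For any two $y,y'$ of $u,v,t$, the coefficient of $w_yw_{y'}$ is $(\sigma_{y'}-\sigma_y)\beta(a_y,a_{y'})$, which is nonzero by hypothesis. So $Q_{uv}$ is a nonzero constant, and the linear forms $Q_u$ and $Q_v$ both involve $w_t$. As $Q_0$ has no term in $w_t^2$, the quadratic form $R_{uv}(Q)$ has degree two in $w_t$. Neither of its two factors can then be constant, so both are linear forms. It follows that
\[
Q_0=\big(Q_uQ_v-R_{uv}(Q)\big)/Q_{uv}
\]
has rank at most $4$. At $w_t=0$ it equals $\beta(U_1,U_2)$, whose rank as a quadratic form is twice the rank of $\beta$. Thus $\beta$ has rank at most $2$.

The tuples $(zU_3,\dots,zU_{n-1},z)$ so obtained are dense, and having rank at most $2$ is a closed condition. Lemma \ref{lem:pl} concludes the proof.
\end{proof}

For $n=2$ we write $G=V_1$, so that $P=\sum_{\{x,x'\}}\omega(x,x')(G_x-G_{x'})z_xz_{x'}$. By a \emph{separated minor} of $\omega$ we mean a nonzero $3\times3$ minor whose rows and columns are indexed by six distinct points.

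\begin{proposition}\label{prop:two}
Let $n=2$. Suppose that $P$ splits and that $Y$ is spanning. Let $u,v\in F$ satisfy $\omega(u,v)\ne0$, and put $F'=F\setminus\{u,v\}$. Suppose that neither $\omega(u,\cdot)$ nor $\omega(v,\cdot)$ vanishes identically on $F'$, and that $\omega$ has a separated minor in $F'$. Then
\begin{equation}\label{T}
\omega(u,x)\,\omega(v,x)=0\qquad\text{for all }x\in F'.
\end{equation}
Moreover, for $y\in Y$ and distinct $u',v'\in F'$, setting $p(x,x')=\omega(x,x')(a_y(x)-a_y(x'))$, we have
\begin{equation}\label{C}
p(u,v)\,p(u',v')=p(u,v')\,p(u',v)+p(u,u')\,p(v,v').
\end{equation}
\end{proposition}
\begin{proof}
Let $R$ be the Rayleigh difference in $z_u,z_v$. We first show that $R$ is irreducible in $\C[z,G]$.

When $G$ is the indicator of the rows of the separated minor, the quadratic form $P_0$ in $z$ has rank at least $6$. So its rank over the field $\C(G)$ is at least $6$. Since $P_{uv}=\omega(u,v)(G_u-G_v)\ne0$, the form $R$ has rank at least $4$, and it is irreducible in $\C(G)[z]$. In any factorisation of $R$, one factor $g$ therefore depends on $G$ only. For $x\in F'$, the polynomial $R|_{z_x=0}$ is nonzero, free of $G_x$, and divisible by $g$. Hence $g\in\C[G_u,G_v]$. Like $R$, the factor $g$ is homogeneous in $G$ and unchanged when a constant is added to $G$. So it is a multiple of a power of $G_u-G_v$. But $G_u-G_v$ divides neither $P_u=\sum_{x\in F'}\omega(u,x)(G_u-G_x)z_x$ nor $P_v$, so it does not divide $R$. Thus $g$ is constant.

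As $Y$ is spanning, $R$ is also irreducible in $\C[z,w]$. Since $P$ splits, $R$ must be multiaffine. The vanishing of the coefficient of $z_x^2$ gives \eqref{T}, and that of the coefficient of $w_y^2z_{u'}z_{v'}$ gives \eqref{C}.
\end{proof}

\section{Minors of invariant matrices}
\subsection{The minor process}
Let $\mathfrak g$ be $\mathfrak u(n)$, $\mathfrak{so}(2n+1)$, $\mathfrak{sp}(n)$ or $\mathfrak{so}(2n)$, with $n\geq1$. We refer to these as types A, B, C, D and use the matrix realisations of \cite{D1}. In particular $\mathfrak{so}(5)$ and $\mathfrak{sp}(2)$ are different cases. Let $M\in i\mathfrak g$ be a random matrix whose law is invariant under the adjoint action.

In types A and C the \emph{levels} are $r=1,\dots,N$ with $N=n$, and $d_r=r$. In types B and D they are $r=2,\dots,N$, where $N$ is the size of $M$, and $d_r=\lfloor r/2\rfloor$. The \emph{row} $X^{(r)}$ lists in decreasing order the $d_r$ largest eigenvalues of the upper left corner of $M$ of order $r$ (of order $2r$ in type C). Its entries lie in $I=\R$ in type A and in $I=[0,\infty)$ otherwise. We write $X=X^{(N)}$. The minor process is
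\[
\xi=\sum_r\sum_{i=1}^{d_r}\delta_{(r,X^{(r)}_i)},
\]
a point process on $E=\{\text{levels}\}\times I$. Put $N'=N-1$ in types A and C, and $N'=N-2$ in types B and D. For $n\ge2$, let $\xi'$ be the restriction of $\xi$ to the two levels $N$ and $N'$.

A point process on $E$ is \emph{determinantal} if, for some $\sigma$-finite measure $\lambda$ and some Borel function $K:E^2\to\C$, its $k$th factorial moment measure has density $\det(K(u_i,u_j))$ with respect to $\lambda^{\otimes k}$ for every $k$. No symmetry or regularity of $K$ is required.

\subsection{Transitions between rows}
Put $\sigma(x)=x$ in type A and $\sigma(x)=x^2$ otherwise, and let $\Delta(x)=\prod_{i<j}(\sigma(x_i)-\sigma(x_j))$. Let $\mathcal P_r$ be the space of polynomials in $\sigma$ of degree less than $d_r$. For $r<N$ define $T_rh(x)=\int T_r(x,dy)h(y)$ by
\[
\begin{array}{ll}
\displaystyle\int_0^xh(y)\,dy\quad\text{(A)},&\displaystyle\frac1x\int_0^x(x-y)\,y\,h(y)\,dy\quad\text{(C)},\\[3mm]
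\displaystyle\frac1x\int_0^xh(y)\,dy\quad\text{(B, D, $r$ even)},\qquad&\displaystyle\int_0^xy\,h(y)\,dy\quad\text{(B, D, $r$ odd)}.
\end{array}
\]
At $x=0$ the value is $h(0)$ in the third case and $0$ in the others. The operator $T_r$ sends $\sigma^k$ to a positive multiple of $\sigma^{k+d_{r+1}-d_r}$. Let $\partial_r:\mathcal P_{r+1}\to\mathcal P_r$ be its left inverse, with $\partial_r1=0$ if $d_{r+1}>d_r$. We write $T_{r,s}=T_{r-1}\cdots T_s$, which is the identity for $r=s$.

We use the following theorem of Baryshnikov \cite{Ba} and Defosseux \cite[Theorem 1]{D1}. In types A, B and D, given $X$, the lower rows are uniformly distributed on the polytope defined by $X^{(r+1)}_1\ge X^{(r)}_1\ge X^{(r+1)}_2\ge\cdots$, with entries in $I$. In type C the rows have the conditional law of the odd rows of type B.

Write $[\,\cdot\mid1]$ for a matrix completed, if it is not square, by a column of ones. The indicator of interlacing is $\det[1_{y_j<x_i}\mid1]$. The theorem therefore says that, when $X$ has distinct entries, the rows form a Markov chain with transitions
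\begin{equation}\label{branch}
\mathbb P\big(X^{(r)}\in dy\mid X^{(r+1)}=x\big)=c_r\,\frac{\Delta(y)}{\Delta(x)}\det[T_r(x_i,dy_j)\mid1].
\end{equation}
The case where the last entry of $x$ is zero follows by weak continuity in $x$. By Andr\'eief's identity, the density of $X^{(N')}$ given $X=x$ is a constant multiple of
\begin{equation}\label{tworow}
\frac{\Delta(y)}{\Delta(x)}\det[\kappa(x_i,y_j)\mid1],\qquad
\kappa(x,y)=\begin{cases}1_{y<x}&\text{(A)},\\ y(x-y)_+/x&\text{(B, C)},\\ (x-y)_+&\text{(D)},\end{cases}
\end{equation}
with $\kappa(0,y)=0$ in types B and C.

\section{Determinantal minor processes}
\begin{definition}
The row $X$ is a \emph{polynomial ensemble} if its law is $\Delta(x)\det(\psi_j(x_i))\,m^{\otimes n}(dx)$ on $\{x_1>\dots>x_n\}$, for some $\sigma$-finite measure $m$ on $I$ and some real Borel functions $\psi_1,\dots,\psi_n$. It is \emph{diffuse} if no given number is an entry of $X$ with positive probability.
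\end{definition}
The factor $\prod x_i$ that appears in \cite{D1} in types B and C is absorbed here in the $\psi_j$. If $M$ has a density, then $X$ is diffuse.

Let $X$ be a polynomial ensemble, and let $Z=\{e_1,\dots,e_\ell\}$ be the set of numbers that are almost surely entries of $X$. We show in Section \ref{sec:suff} that, up to a constant factor in the density, one can take $\psi_j=1_{\{e_j\}}$ for $j\le\ell$, with the other $\psi_j$ vanishing on $Z$. Let $\Pi f$ be the polynomial in $\sigma$ of degree less than $\ell$ that agrees with $f$ on $Z$, so that $\Pi f=0$ if $Z$ is empty. Put
\[
\mu_j(f)=f(e_j)\quad(j\le\ell),\qquad \mu_j(f)=\int(f-\Pi f)\,\psi_j\,dm\quad(j>\ell).
\]
Let $\lambda$ be the measure on $E$ equal to $\lambda_N=m$ on level $N$, and to $\lambda_s=dy+\delta_0$ on each level $s<N$.

\begin{theorem}\label{thm:suff}
If $X$ is a polynomial ensemble, then $\xi$ is determinantal. More precisely, $\mathcal P_N$ has a basis with $\mu_i(p_j)=\delta_{ij}$. Put $p^{(r)}=\partial_r\cdots\partial_{N-1}p$. The points of $\xi$ outside $E^\circ=\{(r,x):x\notin Z\}$ are not random, and on $E^\circ$ a correlation kernel is given by
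\[
K((r,x),(s,y))\,\lambda_s(dy)=-1_{r>s}\,T_{r,s}(x,dy)+\sum_{j=1}^np_j^{(r)}(x)\,\mu_j\big(T_{N,s}(\cdot,dy)\big).
\]
\end{theorem}

This is the theorem of \cite{D1,D2} without its integrability conditions. The next result shows that no further extension is possible, outside four cases.

\begin{theorem}\label{thm:main}
Let $M\in i\mathfrak g$ be any invariant random matrix.

$(i)$ If $\mathfrak g$ is none of $\mathfrak u(2)$, $\mathfrak u(3)$, $\mathfrak{sp}(2)$, $\mathfrak{so}(4)$, then $\xi$ is determinantal if and only if $X$ is a polynomial ensemble.

$(ii)$ If $X$ is diffuse, the same equivalence holds for every $\mathfrak g\ne\mathfrak u(2)$.

$(iii)$ If $X$ is diffuse and $\mathfrak g=\mathfrak u(2)$, then $\xi$ is determinantal if and only if either $X$ is a polynomial ensemble, or $X_1$ and $X_2$ have mutually singular laws and are conditionally independent given $M_{11}$.

$(iv)$ For each of the four algebras in $(i)$, there is an invariant $M$ such that $\xi$ is determinantal and $X$ is not a polynomial ensemble.

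$(v)$ In $(i)$ for $n\ge3$, and in $(ii)$ for $n\ge2$, the two conditions are also equivalent to $\xi'$ being determinantal.
\end{theorem}

By $(v)$, if two rows are jointly determinantal in this way, then all the rows are. The following examples show that one row is not enough, and that the second alternative in $(iii)$ is needed.

\medskip\noindent{\bf A determinantal top row.}
In type A with $n\ge2$, let $X$ have density proportional to $\prod_{i<j}(x_i^2-x_j^2)^2\prod_ie^{-x_i^2}1_{x_i>0}$. This is an orthogonal polynomial ensemble in the $x_i^2$, so $X$ is determinantal. If it were a polynomial ensemble, the polynomials $\prod_{j=2}^n(x-c_j)(x+c_j)^2$ would span a space of dimension at most $n$. This would hold first for almost all positive $c_j$, and hence for all real $c_j$. But these polynomials vanish at $x=1$ to every order $0,\dots,2n-2$. The laws of $X_1$ and $X_2$ are equivalent, so by Theorem \ref{thm:main} the process $\xi$ is not determinantal.

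\medskip\noindent{\bf An exceptional density.}
For $\mathfrak u(2)$, let $X$ have density proportional to $(x_1-x_2)_+$ on $x_1\in(1,2)\cup(3,4)$, $x_2\in(0,1)\cup(2,3)$. It satisfies the second alternative in $(iii)$. The alternating function obtained by dividing the density by $\Delta$ has nonzero Pfaffian on any four points taken one from each interval. So $X$ is not a polynomial ensemble.

\begin{remark}
For the four exceptional algebras, we do not list all the non-diffuse laws for which $\xi$ is determinantal. This is the only case that Theorem \ref{thm:main} leaves undescribed.
\end{remark}

\section{Proof of Theorem \ref{thm:suff}}\label{sec:suff}
The second and third steps are a version of the Eynard--Mehta computation with a varying number of particles, as in \cite[Lemma 3.4]{BFPS} and \cite{D2}.

\medskip\noindent{\bf Integrability.}
Let $e\in Z$. Then $m(\{e\})>0$, and $\det(\psi_j(x_i))$ vanishes almost everywhere on $(I\setminus\{e\})^n$. So the $\psi_j$ are linearly dependent almost everywhere on $I\setminus\{e\}$, and their span contains $1_{\{e\}}$. This justifies our choice of basis.

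Put $q=\prod_{e\in Z}(\sigma-\sigma(e))$. The $n-\ell$ entries of $X$ outside $Z$ form a polynomial ensemble $X'$ with functions $q\psi_j$, $j>\ell$, up to a constant. No number is almost surely an entry of $X'$. We claim that
\begin{equation}\label{int}
\int|q\psi_j|\,(1+|\sigma|)^{n-\ell-1}\,dm<\infty\qquad(j>\ell).
\end{equation}
Take $c\in I^{n-\ell}$ with $\det((q\psi_j)(c_i))\ne0$. Replacing $c_i$ by a variable $x$ in this determinant gives a function $\phi_i(x)$, and the $\phi_i$ form a basis of the span of the $q\psi_j$, $j>\ell$. By Fubini's theorem, for almost every such $c$, each $\phi_i\prod_{k\ne i}(\sigma-\sigma(c_k))$ is integrable. So the integral \eqref{int} converges outside any neighbourhood of the entries of $c$. We can choose $c$ to avoid any given point, and the claim follows by compactness.

Call $f$ \emph{admissible} if $|f-\Pi f|\le C|q|(1+|\sigma|)^{n-\ell-1}$ for some $C$. When $\ell=n$, every $f$ counts as admissible. For admissible $f_1,\dots,f_n$, subtract in $\det(f_j(X_i))$ a combination of the rows indexed by $Z$ from each other row, so that $f_j$ becomes $f_j-\Pi f_j$ there. Andr\'eief's identity for $X'$ then gives
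\begin{equation}\label{andr}
\E\big[\det(f_j(X_i))/\Delta(X)\big]=c\,\det(\mu_i(f_j)),
\end{equation}
with $c$ independent of the $f_j$. Elements of $\mathcal P_N$ are admissible, and for a basis of $\mathcal P_N$ the left side is not zero. Hence the dual basis $(p_j)$ exists.

Let $|h|\le1$ vanish outside a fixed compact subset of $I\setminus Z$. Then $T_{N,s}h$ is $O((1+|\sigma|)^{n-1})$. It is Lipschitz near each $e\in Z$ with $\sigma'(e)\ne0$, and it vanishes near $e\in Z$ if $\sigma'(e)=0$. So it is admissible, with a constant independent of $h$. By dominated convergence, $h\mapsto\mu_j(T_{N,s}h)$ is a signed measure on that compact set, and it is absolutely continuous with respect to $\lambda_s$. Thus $K$ is well defined.

\medskip\noindent{\bf The generating function.}
Let $g=(g_r)$ be a bounded Borel function vanishing outside a compact subset of $E^\circ$. Define linear maps $S_r$ on $\mathcal P_r$ by $S_rp=(1+g_r)p$ on the lowest level, and
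\[
S_{r+1}p=(1+g_{r+1})\big(p+T_r(S_r\partial_rp-\partial_rp)\big).
\]
Then $S_{r+1}T_rp=(1+g_{r+1})T_rS_rp$, and $S_{r+1}1=1+g_{r+1}$ if $d_{r+1}>d_r$. By \eqref{branch}, Andr\'eief's identity and induction on $r$, for any basis $(b_j)$ of $\mathcal P_r$ we have
\[
\E\Big[\prod_{s\le r}\prod_i\big(1+g_s(X^{(s)}_i)\big)\,\Big|\,X^{(r)}=x\Big]=\frac{\det(S_rb_j(x_i))}{\det(b_j(x_i))}.
\]
The constant at each step is identified by taking $g=0$.

For $f=(f_r)$ on $E$ and $p\in\mathcal P_N$, put
\[
(\Phi f)_r=\sum_{s<r}T_{r,s}f_s,\qquad (\mathsf Bp)_r=p^{(r)},\qquad \mathsf Af=\sum_jp_j\sum_s\mu_j(T_{N,s}f_s).
\]
Then $K$ is the kernel of $\mathsf{BA}-\Phi$, and $g\Phi$ is nilpotent. Let $f$ solve $f=g(\mathsf Bp+\Phi f)$. The recursion gives $S_rp^{(r)}=p^{(r)}+\sum_{s\le r}T_{r,s}f_s$. In particular $S_Np$ is admissible. Apply \eqref{andr} and replace $g$ by $\tau g$, to get
\begin{equation}\label{gen}
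\E\prod_{u\in\xi}(1+\tau g(u))=\det\nolimits_{\mathcal P_N}(1+L),\qquad L=\tau\,\mathsf A(1-\tau g\Phi)^{-1}g\mathsf B .
\end{equation}

\medskip\noindent{\bf The correlation functions.}
Let $\tr(gK)^k$ denote the integral of $\prod_ig(u_i)K(u_i,u_{i+1})$ against $\lambda^{\otimes k}$, with $u_{k+1}=u_1$. Expand it into words in $g\mathsf{BA}$ and $-g\Phi$. A word in $g\Phi$ alone has zero integrand. Any other word converges absolutely, and equals, up to sign, the trace of a product of matrices $\mathsf A(g\Phi)^ig\mathsf B$. Grouping the words by their number $l$ of letters $g\mathsf{BA}$ gives the identity of formal series
\[
\sum_{k\ge1}\frac{(-1)^{k-1}}k\,\tau^k\tr(gK)^k=\sum_{l\ge1}\frac{(-1)^{l-1}}l\tr L^l=\log\det(1+L).
\]
By the cycle decomposition of permutations, the exponential of the left side is
\[
\sum_{k\geq0}\frac{\tau^k}{k!}\int\det(K(u_i,u_j))\prod_ig(u_i)\,d\lambda^{\otimes k}.
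\]
Comparing with \eqref{gen} and polarising in $g$ identifies the factorial moment measures on $E^\circ$.

By \eqref{branch}, the points of $\xi$ outside $E^\circ$ are almost surely the $(N,e)$ with $e\in Z$, together with $(N-1,0)$ if $0\in Z$ in type B. They are atoms of $\lambda$. Put $K(u,u)=1/\lambda(\{u\})$ at these points, and $K=0$ at all other pairs outside $E^\circ\times E^\circ$. This gives a kernel for $\xi$. \qed

\section{Proof of Theorem \ref{thm:main}}
For $n=1$ every law is a polynomial ensemble, so let $n\ge2$. A restriction of a determinantal process is determinantal. In view of Theorem \ref{thm:suff}, it remains to prove the converse implications and to treat the exceptional laws.

\subsection{Reduction to finite sets}\label{sec:red}
Let $\eta$ be the restriction of $\xi$ to a set of levels containing $N$, and suppose that $\eta$ is determinantal. Its second correlation function vanishes on the diagonal, so $X$ has distinct entries. Let $m$ be the law of a uniformly chosen entry of $X$, and define $\lambda$ from $m$ as before. By \eqref{branch}, $\lambda$ dominates the intensity of $\eta$.

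We may take $\lambda$ as reference measure. Indeed, write the original one as $h\lambda$ plus a measure carried by a $\lambda$-null set. The process has no point in that set, so $K(u,v)h(v)$ is a kernel relative to $\lambda$. In particular the law of $X$ is $\Delta(x)\omega(x)\,m^{\otimes n}(dx)$ on $\{x_1>\dots>x_n\}$, for some real Borel function $\omega$. We extend $\omega$ to an alternating function on $I^n$.

On each level $s$, independently, draw an infinite i.i.d.\ sequence from a probability measure equivalent to $\lambda_s$. Let $F_0$ be the set of points drawn on level $N$, and $Y_0$ the set of nonzero points drawn on level $N'$. All the following statements about these samples hold almost surely. The set $Y_0$ is dense in $I$, and $\omega$ does not vanish identically on $F_0^n$.

Let $k$ be the total number of points of $\eta$. Its correlation functions of order greater than $k$ vanish, and the one of order $k$ is the density of the configuration. These identities hold almost everywhere, hence at all tuples of distinct sampled points. So Lemma \ref{lem:split} applies to the restriction of the kernel to any finite set of sampled points.

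Take $\eta=\xi'$. By \eqref{tworow}, the density of the configuration is a nonzero multiple of $\omega(x)\Delta(y)\det[\kappa(x_i,y_j)\mid1]$. By the Cauchy--Binet formula, we conclude that for all finite $F\subset F_0$ and $Y\subset Y_0$,
\begin{equation}\label{key}
\text{the polynomial \eqref{P}, with $a_y=\kappa(\cdot,y)|_F$ and $\sigma_y=\sigma(y)$, splits.}
\end{equation}

Every cofinite subset of $Y_0$ contains a finite spanning set. To see this, note that a linear form on $(\C^F/\C1)^{n-1}$ is given by a family $(\pi_x)_{x\in F}$ of polynomials in $\sigma$ of degree less than $n-1$, with sum zero. Its value on the vector attached to $y$ is $\sum_x\kappa(x,y)\pi_x(y)$. Suppose that this vanishes on a dense set. For $y\ne0$, $\kappa(x,y)$ is nonzero exactly when $x>y$. Examining the intervals between the points of $F$ from the top down, we get $\pi_x=0$ for all $x$ but the smallest, and then for the smallest too.

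Finally, suppose that almost surely $\omega$ is decomposable on every large finite $F\subset F_0$. Then \eqref{cramer} holds for almost every $(c,x)$ with $\omega(c)\ne0$. Fixing a suitable $c$ by Fubini's theorem shows that $X$ is a polynomial ensemble.

\subsection{Rank at least three}
Let $\xi'$ be determinantal, and let $F$ contain points $x_1>\dots>x_n$ with $\omega(x)\ne0$. The coefficient of $z_{x_1}\cdots z_{x_n}$ in $\omega(za_{y_1},\dots,za_{y_{n-1}},z)$ is
\begin{equation}\label{coef}
\omega(x)\det[\kappa(x_i,y_j)\mid1].
\end{equation}
If $x_{j+1}<y_j<x_j$ for all $j$, the matrix is triangular and \eqref{coef} is nonzero. We now find the three points $u,v,t\in Y_0$ required in Proposition \ref{prop:tri}.

If $n\ge4$, choose such $y_1,\dots,y_{n-1}$ and take the first three.

If $n=3$ and the type is B, C or D, take any three points of $Y_0$ in $(x_3,x_2)$. For $y_1,y_2$ in this interval, the determinant in \eqref{coef} is $(x_1-x_2)(y_1-y_2)$, multiplied by $y_1y_2/(x_1x_2)$ in types B and C. It is nonzero for $y_1\ne y_2$.

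If $\mathfrak g=\mathfrak u(3)$ and $X$ is diffuse, then $m$ has no atom. By Fubini's theorem, $F_0$ contains points $x_1>x_2>x_2'>x_3$ with $\omega(x_1,x_2,x_3)\,\omega(x_1,x_2',x_3)\ne0$. Let $F$ contain them, and take $u\in(x_2,x_1)$, $v\in(x_2',x_2)$ and $t\in(x_3,x_2')$. Each pair among $u,v,t$ interlaces one of the two triples.

In each case we add to $\{u,v,t\}$ a spanning set disjoint from it. By \eqref{key} and Proposition \ref{prop:tri}, $\omega$ is decomposable on $F$. So $X$ is a polynomial ensemble. This proves $(i)$, $(ii)$ and $(v)$ for $n\ge3$.

\subsection{Rank two}
In the setting of Proposition \ref{prop:two} with $a_y=\kappa(\cdot,y)$, suppose that $\min(u,u')>y>\max(v,v')$. Then $a_y$ vanishes at $v,v'$ but not at $u,u'$, and \eqref{C} becomes
\begin{equation}\label{C1}
\omega(u,v)\,\omega(u',v')=\omega(u,v')\,\omega(u',v).
\end{equation}

\begin{lemma}\label{lem:bcd}
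Let $\kappa$ be of type B, C or D, and let $\omega$ be any alternating function of two variables on a finite set $F\subset[0,\infty)$. Suppose that $F$ contains distinct positive points with $\min(u,u')>\max(v,v')$ and $\omega(u,v)\omega(u',v)\omega(u,v')\ne0$. Suppose also that $\omega$ has a separated minor avoiding $u$ and $v$. Then the polynomial \eqref{P}, with $a_y=\kappa(\cdot,y)$, does not split when $Y$ is a large enough finite subset of a dense subset of $(0,\infty)$.
\end{lemma}
\begin{proof}
Suppose that it splits. Proposition \ref{prop:two} applies, and \eqref{T} gives $\omega(u,u')=0$. Relation \eqref{C1} holds, and its two sides are nonzero. Now take $0<y<\min(v,v')$ in \eqref{C} and divide by \eqref{C1}. With $a=a_y$ we get
\[
(a(u)-a(v))(a(u')-a(v'))=(a(u)-a(v'))(a(u')-a(v)),
\]
that is, $(a(u)-a(u'))(a(v)-a(v'))=0$. This is impossible, since $\kappa(\cdot,y)$ is strictly increasing on $(y,\infty)$.
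\end{proof}

\noindent{\bf The algebra $\mathfrak{so}(5)$.}
Let $\xi$ be determinantal, and let $\eta$ be its restriction to the levels $5$, $4$, $2$. Suppose that $\omega$ has rank at least $4$ on a finite set $F\subset F_0$. Let $\alpha_y\in\C^F$ be the density of $T_4(\cdot,dy)$ with respect to $\lambda_4$. Thus $\alpha_0=1_{\{0\}}$, and for $y>0$ the value $\alpha_y(x)$ is $1/x$ if $x>y$ and $0$ otherwise. Put $\theta(y,y')=\omega(\alpha_y,\alpha_{y'})$. The density of the configuration is a nonzero multiple of
\[
\omega(x)\det(\alpha_{y_j}(x_i))\,\big((y_1-s)_+-(y_2-s)_+\big).
\]
Apply Lemma \ref{lem:split} and set the variables of $F$ equal to $1$. We find that the polynomial \eqref{P} built from $\theta$ and the function $\kappa$ of type D splits, on all finite samples from the levels $4$ and $2$ (with $0$ left out on level $2$).

Call \emph{gaps} the bounded components of $(0,\infty)\setminus F$. The vector $\alpha_y$ is constant on each gap. These vectors span a subspace $H$ of codimension at most one, and together with $\alpha_0$ they span $\C^F$. The sample on level $4$ is dense and contains $0$.

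Since $\omega$ is nonzero on $H\times H$, there are two gaps between which $\theta\neq0$. Take $u,u'$ in the upper one and $v,v'$ in the lower one. Next, $\omega$ has rank at least $3$ on $\C^F\times H$. Take as rows the point $0$ and one new point in each gap, and as columns another new point in each gap. This matrix contains a separated minor of $\theta$. We have contradicted Lemma \ref{lem:bcd}. So $\omega$ is decomposable on $F$, which completes the proof of $(i)$.

\medskip\noindent{\bf Diffuse laws.}
Let $n=2$. Suppose that $\xi'$ is determinantal and that $X$ is diffuse but not a polynomial ensemble. If $\det(\omega(x_i,x_j'))_{i,j\le3}$ vanished almost everywhere, then by Fubini's theorem $\omega$ would agree almost everywhere with a sum of at most two products $f(x)g(x')$. An antisymmetric tensor of rank at most two has the form $\psi_1\otimes\psi_2-\psi_2\otimes\psi_1$, so this is excluded. Since $m$ has no atom, $F_0$ therefore contains infinitely many disjoint separated minors, and $0\notin F_0$.

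By Fubini's theorem again, for any $u>v$ in $F_0$ with $\omega(u,v)\ne0$ and any rational $c$ between them, $F_0$ contains infinitely many $u'>c$ with $\omega(u',v)\ne0$, and infinitely many $v'<c$ with $\omega(u,v')\ne0$. In types B, C and D, Lemma \ref{lem:bcd} now contradicts \eqref{key}. This completes the proofs of $(ii)$ and $(v)$.

In type A, Proposition \ref{prop:two} applies to every pair in $F_0$ on which $\omega\neq0$. So \eqref{T} holds for every such pair. Also \eqref{C1} holds for all $u,u'>v,v'$ in $F_0$, since it is trivial if $\omega(u,v)=\omega(u,v')=0$. Hence \eqref{C1} holds almost everywhere on this region. The density of $(X_1,M_{11},X_2)$ is $\omega(u,v)1_{u>y>v}$. For each $y$ it is thus a function of $u$ times a function of $v$, which is the conditional independence in $(iii)$.

Let $I_1$ be the set of $x$ with $m\{v<x:\omega(x,v)\ne0\}>0$, and $I_2$ the set of $x$ with $m\{u>x:\omega(u,x)\ne0\}>0$. Almost surely $X_1\in I_1$ and $X_2\in I_2$. Suppose that $m(I_1\cap I_2)>0$. Then there are rationals $c'<c$ and a set $J\subset(c',c)$ of positive measure such that, for $x\in J$, neither $\{u>c:\omega(u,x)\ne0\}$ nor $\{v<c':\omega(x,v)\ne0\}$ is null. Given $x>x'$ in $J\cap F_0$, choose $u>c$ and $v<c'$ in $F_0$ with $\omega(u,x')\omega(x,v)\ne0$. By \eqref{C1} this product equals $\omega(u,v)\omega(x,x')$, so $\omega(x,x')\ne0$. Any three points of $J\cap F_0$ then contradict \eqref{T}. Hence the laws of $X_1$ and $X_2$ are mutually singular.

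\subsection{The exceptional laws}
We use a simple case of Borodin's theorem on loop-free Markov chains \cite{Bo}. Let $W_1,\dots,W_k$ be a Markov chain with values in pairwise disjoint sets $E_1,\dots,E_k$, having initial and transition densities with respect to $\lambda$. Let $\rho$ equal the density of $W_j$ on $E_j$. Let $\pi(u,v)$ be the transition density from $u\in E_i$ to $v\in E_j$ if $i<j$, and $0$ otherwise. Then $\sum\delta_{W_i}$ is determinantal with kernel $\rho(v)-\pi(u,v)$. Indeed, order $u_1,\dots,u_l$ according to the sets $E_i$ and subtract the last row of the determinant from the others. It becomes $\rho(u_1)\prod_i\pi(u_i,u_{i+1})$, which is the correlation function.

Under the second alternative in $(iii)$, the points $(2,X_1)$, $(1,M_{11})$, $(2,X_2)$ form such a chain. The transition densities exist because $M_{11}$ is uniform on $(X_2,X_1)$ given $X$. This completes the proof of $(iii)$.

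For $(iv)$ with $n=2$, let $X$ be $(2,1)$ or $(4,3)$ with equal probabilities. Each lower row has a single entry. Then $X_1$ and $X_2$, followed by the lower rows from the top down, form a chain as above.

For $\mathfrak u(3)$, let $X$ be $(3,2,1)$ or $(6,5,4)$ with equal probabilities, and consider the sequence
\[
X_1,\quad X_2,\quad X_3,\quad X^{(2)}_1,\quad X^{(1)}_1,\quad X^{(2)}_2 .
\]
Its terms lie in disjoint subsets of $E$, and each of them determines $X$ almost surely. Given $X$, the last three are uniform on a product of intervals subject only to $X^{(2)}_1>X^{(1)}_1>X^{(2)}_2$. So the sequence is again such a chain.

In all four cases $\xi$ is therefore determinantal. If $X$ were a polynomial ensemble, the vectors $(\psi_j(x))_j$ attached to each of its two values would form a basis of $\R^n$. By the exchange property, some row mixing entries of the two values would have positive probability, which is false. \qed

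\end{document}
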